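# Total variation and Wasserstein distances for the random logistic map: the optimal comparison and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madras and Sezer bounded the total variation distance from equilibrium of the Beta random logistic map by the power $a/(a+1)$ of the Wasserstein distance. We show that the optimal power is 1. For every $a>1/2$, the two distances agree up to a constant factor, uniformly in time and in the starting point. We also compute their common exponential rate of decay.

## 1. Introduction

Wasserstein bounds for a Markov chain are often easier to obtain than total variation (TV) bounds, and one would like to pass from the former to the latter at no cost. Madras and Sezer [9, Theorem 12] showed that this is possible when $x\mapsto P(x,\cdot)$ is Lipschitz in TV; see [10, 11] for applications. When the Lipschitz constant blows up at the boundary, their method loses a power. We remove this loss for the chain treated in their Theorem 1.

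**Example (Random logistic map).** Fix $a>1/2$, and put $\beta=a-1/2$ and $Q(x)=4x(1-x)$. Let $P$ be the kernel of the random map $x\mapsto BQ(x)$, where $B\sim\mathrm{Beta}(a+\frac12,a-\frac12)$. The law $\pi=\mathrm{Beta}(a,a)$ is stationary [2]. Write
$$\tau_n(x)=d_{\rm TV}(P^n(x,\cdot),\pi),\qquad W_n(x)=d_{\rm W}(P^n(x,\cdot),\pi).$$
Theorem 1 of [9] states that
$$\tau_n(x)\le \tilde C_a\,W_{n-1}(x)^{a/(a+1)}.\tag{1}$$

Steinsaltz [12, 13] proved that this system is locally contractive for $a\ge2$, and that it is not for $a<1$. Spectral gaps for random logistic maps under contraction hypotheses appear in [1]. Quasi-compactness turns contraction rates into TV rates for many iterated function systems [4, 14], but it does not give an inequality of the form (1). We know of no earlier improvement of (1), and of no value of $a$ for which the rate was known.

**Theorem 1.** *For every $a>1/2$ there is a constant $C_a$ such that*
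$$W_n(x)\le\tau_n(x)\le C_aW_n(x)\qquad\text{for all }n\ge0,\ x\in(0,1).$$
*In particular, $\tau_n(x)\le4C_aW_{n-1}(x)$ for $n\geq1$.*

To describe the rate, define
$$\lambda(w)=2^{w-1}\frac{\Gamma(a)\,\Gamma(\frac{w+1}2)}{\Gamma(\frac12)\,\Gamma(a+\frac w2)},\qquad \operatorname{Re}w>-1 .$$
Let $w_*$ minimize $\lambda$ on $(-1,\infty)$, and put
$$\lambda_*=\lambda(w_*),\qquad \rho_a=\min_{-1<w\le2}\lambda(w).$$
The *depth* of $x$ is the least $j\ge0$ with $Q^j(x)=1/2$, or $\infty$ if there is none.

**Theorem 2.** *Let $x\in(0,1)$ have depth $j$.*

*(a) Suppose that $1-j\beta\le w_*$, which holds for all but finitely many $x$. Then $\limsup\tau_n(x)^{1/n}\le\rho_a$. If $w_*\le2$, then $\lim\tau_n(x)^{1/n}=\rho_a$. If $w_*>2$, then $\rho_a=1/a$, and $\lim\tau_n(x)^{1/n}=1/a$ on a non-empty open set of $x$.*

*(b) If $1-j\beta>w_*$, then $\lim\tau_n(x)^{1/n}$ is either $\lambda(1-j\beta)$ or $\rho_a$. It is the former whenever $j\beta<1$.*

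*The same statements hold for $W_n$.*

**Remarks.** (1) We have $w_*>2$ exactly when $a>a_*\approx3.64$, and case (b) occurs only for $a$ below about $2.23$. Also $\rho_1=1/2$, $\rho_{3/2}=(e\log2)/4$, and $\rho_a\to1/4$ as $a\downarrow1/2$. For $a=1$, the rate from $x=1/2$ is $2/\pi$.

(2) The exponent in (1) cannot exceed 1, since $W_n\le\tau_n$ and the decay is not superexponential. Our $C_a$ comes from a compactness argument and, unlike $\tilde C_a$, is not explicit.

(3) The argument of [9] applies to every initial law $\mu$, and in that generality its exponent cannot be raised. Form $\mu$ from $\pi$ by moving the mass of $(0,\epsilon)$ to the point $\epsilon^2$. Then $d_{\rm W}(\mu,\pi)=O(\epsilon^{a+1})$, while $d_{\rm TV}(\mu P,\pi)\ge c\epsilon^a$.

(4) The Lipschitz estimate in Lemma 19 of [9] fails for $a<3/2$. Indeed, for $x<x'$ near $1/4$,
$$d_{\rm TV}(P(x,\cdot),P(x',\cdot))\ge\Pr\{B>Q(x)/Q(x')\}\asymp|x-x'|^{\beta}.$$
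Theorem 1 therefore also supplies a proof of (1) in that range.

The idea of the proof is to show that the normalized differences $P^n(x,\cdot)-\pi$ are nearly annihilated by a polynomial in the transition operator. This forces them into a compact set, on which the two distances are comparable. We borrow three techniques:

- the parametrix continuation of resolvents from scattering theory [3], which was applied to walks on a half-line in [7];
- the use of weighted spaces to locate the essential spectrum [4, 5, 14];
- the use of Cauchy kernels as test functions for quadratic transfer operators [8].

Section 2 introduces the operator and bounds its spectrum. Section 3 studies its iterates, and Section 4 describes the data produced by a point mass. The theorems are proved in Section 5.

## 2. The transition operator

### 2.1. Logarithmic coordinates

Put $y=\frac12\log\frac{1-x}x$. Then $\pi$ has density $\varpi(y)\propto\cosh^{-2a}y$, and $Q$ becomes $\sigma(y)=\log\sinh|y|$. Let $\psi(y)=\operatorname{arsinh}e^y$, and let $k$ be the probability density
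$$k(y)=\kappa e^{-y}(1-e^{-2y})^{\beta-1}1_{y>0}.$$
A change of variables shows that the transition density from $u$ to $y$ is $\frac{\varpi(y)}{2\varpi(u)}\coth|u|\,k(y-\sigma(u))$. Thus $P$ acts on densities relative to $\pi$ by
$$Kg(y)=\frac12\int g(u)\coth|u|\,k(y-\sigma(u))\,du=\frac12\,k*\big(g\circ\psi+g\circ(-\psi)\big)(y).\tag{2}$$
Differentiating gives $(Kg)'=Tg'$, where
$$TG(y)=\frac12\,k*\big[\psi'\,(G\circ\psi-G\circ(-\psi))\big](y)=\frac12\int\operatorname{sgn}(u)G(u)\,k(y-\sigma(u))\,du.\tag{3}$$
Let $y_0,y_1,\dots$ be the $\sigma$-orbit of the starting point. Put $g_n=K^n\delta_{y_0}/\varpi(y_0)$ and $G_n=g_n'$, so that $P^n(x,\cdot)=g_n\pi$ and $G_{n+1}=TG_n$.

Near $+\infty$, both $K$ and $T$ resemble the convolution operator
$$T_0G=\tfrac12k*G(\cdot+\log2).$$
Write $e_w(y)=e^{wy}$, $\hat G(w)=\int Ge_{-w}$ and $\chi=1_{[0,\infty)}$. Then $T_0e_w=\lambda(w)e_w$. We have $\lambda(0)=1/2$, $\lambda(2)=1/a$ and $\lambda(2a)=1$. The function $\Lambda=\log\lambda$ satisfies
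$$\Lambda'(w)=\log2-\int_0^\infty e^{-wt}\,\frac{e^{-t}-e^{-2at}}{1-e^{-2t}}\,dt .$$
So $\Lambda'$ increases from $-\infty$ to $\log2$ on $(-1,\infty)$, and $w_*<2a$. Moreover, $\operatorname{Re}\Lambda'>0$ on $\{\operatorname{Re}w\ge w_*\}\setminus\{w_*\}$. Hence $\Lambda$ is injective on that half-plane, and $\arg\lambda$ increases along its vertical lines. By the product formula for $\Gamma$ and Stirling's formula, $|\lambda(w+i\theta)|$ decreases strictly in $|\theta|$ and is of order $|\theta|^{-\beta}$.

### 2.2. Weighted spaces

For $w>-1$, let $Y_w$ be the space of measurable functions with $\sup|G|e_{-w}<\infty$. Let $X_w$ have the norm
$$\|G\|_w=\max\Big\{\sup_{y\ge0}\frac{|G(y)|}{e^{wy}},\ \sup_{y<0}\frac{|G(y)|}{(1+|y|)e^{y}}\Big\}.$$
For $w<2a$, the map sending $G$ to its primitive with $\pi$-mean zero is bounded and injective from $X_w$ to $L^1(\pi)$. Put $\Gamma_w=\lambda(w+i\mathbb R)\cup\{0\}$. By Wiener's lemma, $\mu-T_0$ is invertible on $Y_w$ when $\mu\notin\Gamma_w$.

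**Lemma 3.** *Let $\gamma=\min(\beta,1)$ and $D=T\chi-\chi T_0$. The operators $T(1-\chi)$ on $X_w$ and $D$ on $Y_w$ map the unit ball to functions that are uniformly*
$$O(e^y)\ \text{ for }y<0,\qquad O\big(e^{(w-\gamma)y}+(1+y)^2e^{-y}\big)\ \text{ for }y\ge0 .$$
*Both are compact into $X_{w'}$ when $w'>\max(w-\gamma,-1)$.*

*Proof.* The bounds for $T(1-\chi)$, and those for $D$ on $y\le3$, follow from the first formula in (3) and $\psi'\le e^y$. For $y>3$,
$$2DG(y)=\int G(u)\big[\chi(u)k(y-\sigma(u))-k(y-u+\log2)\big]du .$$
The range $u<1$ contributes $O(e^{-y})$. For $u\ge1$, the two arguments of $k$ differ by $O(e^{-2u})$. So the range $1\le u\le y-1$ contributes $O(e^{-y}\int_1^ye^{(w-1)u}du)$. Since $|k'(t)|\le Ct^{\beta-2}$ near $0$, the range $|u-y|\le1$ contributes $O(e^{(w-\gamma)y})$. Larger $u$ contribute nothing.

Convolution with $k$ gives local equicontinuity on each half-line, so the Arzelà–Ascoli theorem gives compactness. ∎

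Thus $T=\chi T_0\chi+D\chi+T(1-\chi)$ is bounded on $X_w$. By the same equicontinuity, it is compact from $X_w$ to $X_{w'}$ for $w'>w$.

**Lemma 4.** *On $X_w$, the spectrum of $T$ in $|\mu|>\lambda(w)$ consists of isolated eigenvalues of finite multiplicity. The spectral radius is at most $\max\{\lambda(w),\lambda(w\wedge2)\}$.*

*Proof.* The first claim holds because $\|\chi T_0\chi\|\le\lambda(w)$.

Put $h_\omega=\cosh^{-2}(\cdot-\omega)$ for $\omega>0$. Differentiating the identity
$$\tanh(\psi(y)-\omega)+\tanh(-\psi(y)-\omega)=\tanh\omega\,[\tanh(y-\log\cosh\omega)-1]$$
gives
$$Th_\omega=\tfrac12\tanh\omega\int k(t)\,h_{\log\cosh\omega+t}\,dt .$$
Let $v=w\wedge2$. Then $\|h_\omega\|_w\le4e^{-v\omega}$, and
$$\tfrac12\tanh\omega\int k(t)e^{-v(\log\cosh\omega+t)}dt=\lambda(v)e^{-v\omega}\frac{1-e^{-2\omega}}{(1+e^{-2\omega})^{v+1}}\le\lambda(v)e^{-v\omega}.$$
Hence $\|T^nh_\omega\|_w\le4\lambda(v)^ne^{-v\omega}$.

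Let $X_w^0$ consist of the continuous functions that are of smaller order than the weight at $\pm\infty$. The $h_\omega$ span a dense subspace of $X^0_w$. Indeed, a measure $m$ annihilating them satisfies $\int t(t+u)^{-2}dm=0$ for all $u>1$, where $t=e^{2y}$. This Stieltjes transform is analytic in $u$ and determines $m$.

Suppose that $TG=\mu G$ with $|\mu|>\max\{\lambda(w),\lambda(v)\}$. Then $(\mu-\chi T_0\chi)G\in X_{w'}$ for $w'$ slightly below $w$, so $G\in X_{w'}$. With (3), this gives $G\in X_w^0$. The Riesz projection at $\mu$ annihilates every $h_\omega$ and fixes $G$. Hence $G=0$. ∎

**Lemma 5.** *Let $q_i$ be polynomials of fixed degree converging to a polynomial $q$ with no zeros on $\Gamma_w$. If $\|v_i\|_w=1$ and $\|q_i(T)v_i\|_w\to0$, then $(v_i)$ has a convergent subsequence.*

*Proof.* Modulo compact operators, $(1-\chi)T$ vanishes and $\chi T$ equals $T_0\chi$ as a map $X_w\to Y_w$. Hence the sequences $q(0)(1-\chi)v_i$ and $q(T_0)\chi v_i$ are precompact. Now use $q(0)\ne0$ and the invertibility of $q(T_0)$ on $Y_w$. ∎

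## 3. From the resolvent to the iterates

### 3.1. Continuation of the resolvent

Write $R(\mu)=(\mu-T)^{-1}$. We use the meromorphic Fredholm theorem [3, Appendix C]. Let $\mathcal K$ be a meromorphic family of compact operators on a connected domain, with principal parts of finite rank. If $I-\mathcal K$ is invertible at one point, then it is invertible off a discrete set and its inverse is meromorphic.

**Proposition 6.** *Fix $b\ge w_*$. On $X_b$, the resolvent $R$ is meromorphic in the unbounded component $\Omega_b$ of $\mathbb C\setminus\Gamma_b$. For small $\epsilon>0$, there are a disc $\mathbb D$ about $b$, of radius at most $\epsilon/2$, and a meromorphic family*
$$\mathcal R(w):X_{b-\epsilon}\to X_{b+\epsilon},\qquad w\in\mathbb D,$$
*which equals $R(\lambda(w))$ for $\operatorname{Re}w>b$ and has no pole except possibly $b$.*

*Proof.* Take $2\epsilon<\gamma$ and $b-\epsilon>-1$. Let $R_0^b(\mu)$ be the inverse of $\mu-T_0$ on $Y_b$, and put
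$$\mathcal E=\chi R_0^b\chi+\mu^{-1}(1-\chi),\qquad\mathcal K=DR_0^b\chi+\mu^{-1}T(1-\chi).$$
Then $(\mu-T)\mathcal E=I-\mathcal K$. The operator $\mathcal K$ maps $X_b$ compactly into $X_{b-\epsilon}$ and tends to $0$ as $\mu\to\infty$. So $R=\mathcal E(I-\mathcal K)^{-1}$ is meromorphic in $\Omega_b$.

For small $\epsilon$, the only root of $\lambda(z)=\lambda(b)$ with $|\operatorname{Re}z-b|\le\epsilon$ is $b$. Take $\mathbb D$ small, and $w\in\mathbb D$ with $\operatorname{Re}w>b$. By the injectivity of $\Lambda$, the only root of $\lambda(z)=\lambda(w)$ with $b\le\operatorname{Re}z\le b+\epsilon$ is $w$. Shifting the line of Laplace inversion gives
$$R_0^b(\lambda(w))\chi f=R_0^{b+\epsilon}(\lambda(w))\chi f+\frac{\widehat{\chi f}(w)}{\lambda'(w)}\,e_w .\tag{4}$$
(Check this for smooth compactly supported $\chi f$; it is then an identity between convolution kernels.)

For $f\in X_{b-\epsilon}$, the right side of (4) is meromorphic on $\mathbb D$ with values in $Y_{b-\epsilon}+Y_{b+\epsilon}$. Its principal part has rank at most one. By Lemma 3, the resulting $\mathcal K(w)$ is compact on $X_{b-\epsilon}$. Apply the Fredholm theorem again, and shrink $\mathbb D$. ∎

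Near $w_*$, let $w\mapsto w^\dagger$ be the non-trivial involution with $\lambda(w^\dagger)=\lambda(w)$.

From now on we work with sequences, suppress their index, and pass freely to subsequences.

**Definition 7.** A function $f$ lying in some $X_v$ with $v<w_*$ is *branched* if $\mathcal R(w)f\not\equiv\mathcal R(w^\dagger)f$ near $w_*$.

A *near source* is a sequence that is bounded in some $X_v$ with $v<w_*$ and converges as distributions to a branched function. We assign it $b=w_*$ and $L=0$.

A *far source* with position $L\to\infty$ and exponent $b\geq w_*$ is a sequence $f$ such that, for a fixed $F\ne0$ and all real $w$ near $b$,
$$F\in Y_w,\qquad\|f-\chi F(\cdot-L)\|_w=o(e^{-wL}).$$

The identity
$$\mathcal R(w)Tf=\lambda(w)\mathcal R(w)f-f\tag{5}$$
shows that polynomials in $T$ preserve the property of not being branched.

**Lemma 8.** *Let $f$ be a source. There are $\delta>0$, $r<\lambda(b)$ and a polynomial $p_b$ with $p_b(0)\neq0$ such that, for every non-zero multiple $p$ of $p_b$, we have in $X_{b+\epsilon}$*
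$$p(T)T^nf=\frac1{2\pi i}\int_{b-i\delta}^{b+i\delta}e^{-wL}\lambda(w)^n\Phi(w)\,dw+O(r^ne^{-bL}).\tag{6}$$
*Here $\Phi(w)=p(\lambda(w))\lambda'(w)e^{wL}\mathcal R(w)f$ is analytic and uniformly bounded on $\mathbb D$. For a far source, $\Phi$ converges to a non-zero function. If $b=w_*\le2$, the zeros of $p_b$ have modulus at most $\lambda_*$.*

*Proof.* Let $f$ be a far source. By (4) and $\mathcal R=\mathcal E+\mathcal R\mathcal K$, locally uniformly off $b$,
$$\lambda'(w)e^{wL}\mathcal R(w)f\to\hat F(w)\Psi(w),\qquad\Psi(w)=\chi e_w+\mathcal R(w)De_w .$$
For real $w>b$, the second term of $\Psi$ lies in $X_b$ and the first does not. So the limit is non-zero.

For either kind of source, put $r=|\lambda(b+i\delta)|$. Close the arc $\lambda(b+i[-\delta,\delta])$ by the arc of $|\mu|=r$ that crosses the negative axis. By the monotonicity of $|\lambda|$ and $\arg\lambda$, this is a Jordan curve whose exterior lies in $\Omega_b$. The part of the exterior adjoining the first arc is parametrized by $w\in\mathbb D$ with $\operatorname{Re}w>b$. So $R$ has only finitely many poles on or outside the curve. Choose $p_b$ to cancel them and the pole of $\mathcal R$ at $b$. The maximum principle extends the bound on $\Phi$, and its convergence, across $b$. Lemma 4 locates the zeros when $b=w_*\le2$.

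Now deform the Cauchy integral of $\mu^np(\mu)R(\mu)f$ onto the curve. On the circular arc, $p(\mu)R(\mu)f=O(e^{-bL})$. Near the ends of the arc this follows from the bound on $\Phi$, and elsewhere from $\|f\|_b=O(e^{-bL})$. ∎

### 3.2. Concentrated sequences

Fix a norm $\|\cdot\|=\|\cdot\|_{\bar w}$, with $\bar w$ at least $b+\epsilon$ for every source in use.

**Definition 9.** A sequence $v$ is *concentrated* at a bounded sequence $\mu$, with width $d\to0$ and size $s>0$, if $\|(T-\mu)^lv\|=O(sd^l)$ for every $l\ge0$, and $\|(T-\mu)^lv\|\ge csd^l$ for at least one fixed $l$.

Our widths are at least $1/n$, so errors of order $e^{-cn}s$ do not affect concentration.

**Proposition 10.** *Let $n\to\infty$. Let $f^0$ be a near source, and let $f^1$ be a far source with $L/n\to\Lambda'(b)$. Define $\tilde b\to b$ by $\Lambda'(\tilde b)=L/n$. Let $p$ be a non-zero multiple of $p_{w_*}p_b$. The following hold along a subsequence.*

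*(a) If $L/\sqrt n\to\infty$, then $p(T)T^nf^1$ is concentrated at $\lambda(\tilde b)$, with width $Ln^{-3/2}$ and size at least $n^{-C}e^{-\tilde bL}\lambda(\tilde b)^n$.*

*(b) The sequence $p(T)T^nf^0$ is concentrated at $\lambda_*$, with width $1/n$ and size at least $n^{-C}\lambda_*^n$. (Here $p$ need only be a multiple of $p_{w_*}$.)*

*(c) If $L=O(\sqrt n)$, and $t_0,t_1$ are scalars depending on the index and not both zero, then $p(T)T^n(t_0f^0+t_1f^1)$ is concentrated at $\lambda_*$ with width $1/n$.*

*Proof.* Consider a sequence of vector-valued analytic functions on discs $|z|<r_0$, with $r_0$ bounded below. Call it *tame* if $\|\Phi(z)\|\le Ce^{C|z|}$ and $\|\Phi^{(m)}(0)\|\ge c$ for some fixed $m$. We need two facts.

*Rescaling.* Let $\eta>0$ be bounded, and put $t=\max_{l\le m}\eta^l\|\Phi^{(l)}(0)\|\ge c\eta^m$. By Taylor's formula and Cauchy's estimates, $\Phi(\eta z)/t$ is tame on $|z|<r_0/2\eta$. If $\eta\to0$, its coefficients of degree greater than $m$ tend to zero.

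*Moments.* Let $\Phi$ be tame with $r_0\to\infty$. Apply unit functionals that norm $\Phi^{(m)}(0)$. By Montel's theorem, the resulting scalar functions converge to a non-zero entire function $\phi$ of exponential type. For each $c>0$, some moment $\int\theta^l\phi(i\theta)e^{-c\theta^2}d\theta$ is non-zero, since the Fourier transform of $\phi(i\theta)e^{-c\theta^2}$ is entire and non-zero.

(a) Put $E=e^{-\tilde bL}\lambda(\tilde b)^n$ and $d=Ln^{-3/2}$. Move the segment in (6) to $\operatorname{Re}w=\tilde b$. This leaves a total error $O(e^{-cn}E)$. Substitute $w=\tilde b+i\theta/\sqrt n$. Then
$$\frac{e^{-wL}\lambda(w)^n}E\to e^{-\Lambda''(b)\theta^2/2},\qquad\frac{\lambda(w)-\lambda(\tilde b)}d\to i\lambda(b)\theta .$$
These ratios are dominated by $e^{-c\theta^2}$ and $C(1+\theta^2)$ respectively. The sequence $\Phi(\tilde b+z)$ is tame. Rescale it with $\eta=n^{-1/2}$. Replacing $p$ by $p\cdot(\mu-\lambda(\tilde b))^l$ in (6), dominated convergence and the fact about moments give concentration with size $Et/\sqrt n$.

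(b) Use the coordinate $\zeta$ in which $\lambda(w)=\lambda_*e^{\zeta^2}$. Then $w-w_*\sim c_0\zeta$ with $c_0>0$, and $w\mapsto w^\dagger$ becomes $\zeta\mapsto-\zeta$. Move the segment to the imaginary $\zeta$-axis, at an exponentially small cost. The integral becomes $\lambda_*^n\int e^{n\zeta^2}\Xi^0(\zeta)\,d\zeta$. Only the even part of the amplitude contributes, so we may take
$$\Xi^0=\text{const}\cdot\zeta\lambda\, p(\lambda)\,\big(\mathcal R(w)-\mathcal R(w^\dagger)\big)f^0 .$$
By compactness, $Tf^0$ converges in $X_{w_*-\epsilon}$. So (5) shows that $\Xi^0$ converges. Its limit is non-zero because the limit of $f^0$ is branched. Hence $\Xi^0$ is tame.

Rescale with $\eta=n^{-1/2}$. At $\zeta=i\theta/\sqrt n$ we have $n(\lambda-\lambda_*)\to-\lambda_*\theta^2$. The non-zero moment has even order because $\Xi^0$ is even. This proves (b).

(c) Now $b=w_*$, and we can move the segment as in (b), since $e^{O(L)}=e^{o(n)}$. The even amplitude is
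$$\Xi=t_0\Xi^0+t_1e^{-w_*L}\,\big[e^{-(w-w_*)L}\,\Xi^1\big]_{\rm even},$$
where $\Xi^1$ is tame. Rescale $\Xi^0$ and $\Xi^1$ with $\eta=1/L$, and divide $\Xi(z/L)$ by the larger of the two resulting scalar factors. The quotient is $O(e^{C|z|})$ on $|z|<cL$. Under suitable unit functionals it converges to
$$P_0(z)+\tfrac12\big(P_1(z)e^{-c_0z}+P_1(-z)e^{c_0z}\big),$$
with polynomials $P_0,P_1$ not both zero. This function is non-zero, so the quotient is tame.

Rescale once more with $\eta=L/\sqrt n$, and conclude as in (b). The size is at least $n^{-C}\lambda_*^n\max(|t_0|,|t_1|e^{-w_*L})$, so the errors in (6) are negligible. ∎

**Lemma 11.** *Suppose that $v$ is concentrated at $\mu$, or that $v=v^0+v^1$ with summands concentrated at $\mu_0,\mu_1$ and widths $d_0+d_1=o(|\mu_0-\mu_1|)$. Then $\|q(T)v\|=o(\|v\|)$ along a subsequence, where $q(z)$ is $(z-\mu)^M$ or $(z-\mu_0)^M(z-\mu_1)^M$ respectively, for some fixed $M$.*

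*Proof.* In the first case, take $M=l+1$, with $l$ as in Definition 9.

In the second case, let $s_0,s_1$ be the sizes and $l_0,l_1$ the indices of the lower bounds. Put $\Delta=|\mu_0-\mu_1|$ and $S_\nu=s_\nu(d_\nu/\Delta)^{l_\nu}$, and take $M>\max(l_0,l_1)$. We may assume that $S_0\ge S_1$.

Apply $(T-\mu_0)^{l_0}(T-\mu_1)^M$ and expand binomially. The image of $v^0$ has norm at least $c\Delta^{M+l_0}S_0$, and that of $v^1$ has norm $o(\Delta^{M+l_0}S_1)$. So $\|v\|\ge c\Delta^{M+l_0}S_0$. The same expansion gives $\|q(T)v\|=o(\Delta^{2M}S_0)$. ∎

In case (a) of Proposition 10, we have $\lambda(\tilde b)-\lambda_*\asymp(L/n)^2$, which is of larger order than both $Ln^{-3/2}$ and $1/n$. Hence **Lemma 11 applies to $p(T)T^nf$ whenever $f$ is a non-trivial linear combination of a near source and a far source with $L/n\to\Lambda'(b)$.**

## 4. Chains started from a point

### 4.1. Smoothing

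Throughout, $m$ is an integer with $m\beta\ge5$.

**Lemma 12.** *Let $w>-1$. If $he_{-w}$ is a finite measure, then $T_0^mh$ and its first three derivatives lie in $Y_w$. For $L\ge m+1$,*
$$\|(K^m\delta_L-T_0^m\delta_L)'\|_w\le Ce^{-(w+2)L}.$$

*Proof.* Use the Sobolev norms $\|ge_{-w}\|_{H^r}$. Finite measures lie in $H^{-1}$, and convolution with $k$ gains $\beta$ derivatives. This gives the first claim.

All iterates in the second claim are supported in $[L-m,\infty)$, where $Kg=\frac12k*(g\circ\psi)$. Composition with $\psi$ is bounded there on each $H^r$. Since $\psi(y)-y-\log2$ and all its derivatives are $O(e^{-2y})$, it differs from translation by $\log 2$ by an operator $H^r\to H^{r-1}$ of norm $O(e^{-2L})$. Telescoping bounds the difference in $H^{m\beta-2}\subset C_b^2$. ∎

**Lemma 13.** *Let $\bar x$ have depth at least $l\ge1$. The following hold uniformly for $x$ near $\bar x$.*

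*The function $g_l$ is smooth off $y_l$, and $G_l$ is $O(e^{2y})$ at $-\infty$ and $O(y^{l-1}e^{-y})$ at $+\infty$.*

*Near $y_l$, use the coordinate $s=\sinh y-\sinh y_l$. Up to a smooth function, $g_l$ is then the inverse Fourier transform of a classical symbol of order $-l\beta$. Its principal part is $c(x)e^{i\phi\operatorname{sgn}\theta}|\theta|^{-l\beta}$, where $c(x)>0$ is continuous and $\phi$ is constant.*

*Proof.* The claims hold for $g_1$, which is a positive multiple of $k(\cdot-y_1)$. We use induction and (2).

Only one of the branches $\pm\psi$ meets $y_{l-1}$. Distributions of the stated form (classical conormal distributions) are preserved by diffeomorphisms, and their principal parts transform by the linearized map [6, Section 18.2]. Convolution with $k$ multiplies the symbol by $\hat k(i\theta)\sim c(i\theta)^{-\beta}$.

The bound at $-\infty$ holds because $g_{l-1}$ is smooth near $0$, and only its even part enters (2). The bound at $+\infty$ follows from $k(y)=O(e^{-y})$. ∎

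If $l\beta>2$, it follows that $G_l$ is bounded in every $X_w$. If $\alpha=l\beta\le2$, then near $y_l$
$$g_l=c(x)H(s)+r(s),\qquad|r'(s)|\le C|s|^{\gamma'-1}\quad\text{for every }\gamma'<\min(\alpha,1).\tag{7}$$
For $\alpha<2$, the function $H\neq0$ is independent of $x$ and homogeneous of degree $\alpha-1$. When $\alpha=1$, this means a combination of $\operatorname{sgn}s$ and $\log|s|$. When $\alpha<1$, positivity of $g_l$ forces $H\ge0$. For $\alpha=2$ we take $H=0$. Formula (7) also holds for $l=0$, with $H=\delta_0$ and $r=0$.

### 4.2. Passage near the critical point

**Proposition 14.** *Let $\bar x$ have depth $j$ with $\alpha=j\beta\le2$. Put $w_0=1-\alpha$, and fix $w_2>\max(w_0-1,-1)$. For $x$ near $\bar x$ and on one side of it, define $L$ by $e^{-L}=|\sinh y_j|$. Then for each large $N$,*
$$G_N=c(x)e^{w_0L}\chi F_N(\cdot-L)+\varrho_N,\qquad\|\varrho_N\|_w\le C_w\big(1+e^{(w_2-w)L}\big)\quad(w>-1),\tag{8}$$
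*where $F_N$ is independent of $x$ and $F_{N+1}=T_0F_N$.*

*If $\alpha=2$, then $F_N=0$. Otherwise there are $A\ne0$ and $w_1\in\{w_0,w_0+1\}$, with $w_1=w_0$ when $\alpha<1$, such that*
$$F_N\in Y_w\ \ (-1<w\le w_1),\qquad F_N-Ae_{w_1}\in Y_w\ \ (w_1\le w\le w_1+1).$$

*At $x=\bar x$, we have $G_N-c(\bar x)A_0\chi e_{w_0}\in X_{w_2}$. Here $A_0=A$ if $\alpha<2$ and $w_1=w_0$, and $A_0=0$ otherwise.*

*Proof.* **Step 1: data near the origin.** Use the coordinate $s=\sinh y$. By (2), $K$ sends a unit mass at $s$, relative to $ds$, to the reflection of
$$\phi_s(y)=\tfrac\kappa2e^y(1-s^2e^{2y})_+^{\beta-1}.$$
Since $K$ depends only on the even part of its argument, $K^{m+1}$ sends this mass to $K^m\phi_s$.

Let $|s|\le e^{-m-3}$, and split $\phi_s$ by a smooth cutoff that changes value on $[m+1,m+2]$. The left piece has derivative bounded in every $X_w$, and in $Y_w$ for $-1<w\le1$. To the right piece apply Lemma 12, noting that $\int_0^\infty\phi_s(t)e^{-(w+2)t}dt$ is bounded. For a finite measure $h$ on $|s|\le e^{-m-3}$, we obtain
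$$(K^{m+1}h)'=\chi\mathcal Vh+O\big(\textstyle\int|h|\big)\quad\text{in every }X_w,\tag{9}$$
where, by scaling,
$$\mathcal Vh(y)=\int h(s)\,e^y\mathcal F(se^y)\,ds,\qquad\mathcal F(z)=|z|^{-1}(T_0^m\phi_1)'(\log|z|).$$

The function $\mathcal F$ is even, and it is analytic near $0$ with $\mathcal F(0)>0$. By Lemma 12, it and its first two derivatives are $O((1+|z|)^{-2+\delta})$ for every $\delta>0$. Moreover,
$$\int|z|^{-w}\mathcal F(z)\,dz=2w\lambda(w)^m\hat\phi_1(w),\qquad|w|<1,\tag{10}$$
and $\hat\phi_1(w)>0$. In particular $\int\mathcal F=0$. Therefore, for $0\le\nu<1$,
$$|h(s)-h(0)|\le M|s|^\nu\quad\Longrightarrow\quad|\mathcal Vh|\le CMe_{-\nu}.\tag{11}$$

**Step 2: the remainder.** Put $s_j=\sinh y_j=\pm e^{-L}$ and $N=j+m+1$. Let $\vartheta$ be a smooth cutoff at $0$ with small support. By Lemma 13, $((1-\vartheta)g_j)'$ is bounded in every $X_w$. Apply (9) to
$$\vartheta g_j=cH(\cdot-s_j)+\vartheta\, r(\cdot-s_j)-c(1-\vartheta)H(\cdot-s_j).$$
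By (11), the last term contributes $O(e_{-\nu})$ for every $\nu<1$. By (7), the middle term differs from its value at $0$ by at most $C\min(|s|^{\gamma'},|s_j|^{\gamma'-1}|s|)$. So (11) gives the bound on $\varrho_N$ in (8). Homogeneity turns the first term into the main term of (8), with $F_N=\mathcal V[H(\cdot\mp1)]$. The same computation applies when $s_j=0$.

**Step 3: the profile.** Let $\alpha<2$. Since $H(\cdot\mp1)$ is smooth near $0$, the function $F_N$ is $O(e_{-\nu})$ at $+\infty$ for every $\nu<1$. As $y\to-\infty$,
$$F_N(y)=e^{w_0y}\int H(z)\mathcal F(z\pm e^y)\,dz=e^{w_0y}\big(A_0\pm A_1e^y+O(e^{2y})\big),$$
where $A_0=\int H\mathcal F$ and $A_1=-\int H'\mathcal F$.

By (10), its derivative at $w=0$, and $\mathcal F(0)>0$, we have $A_0\ne0$ unless $H$ is odd. If $H$ is odd, then $\alpha\ge1$, and $H'$ is a non-zero multiple of $\delta_0$ or of $|z|^{\alpha-2}$. In that case $A_1\ne0$. ∎

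Note that $w_1\le1<2a$ in all cases.

### 4.3. Every starting point is branched

**Lemma 15.** *Fix $x\in(0,1)$. Then $G_n\ne0$ for every $n$. If $p\ne0$ is a polynomial and $p(T)G_N\in X_v$ for some $v<w_*$, then $p(T)G_N$ is branched.*

*Proof.* **Step 1: the tail.** At $+\infty$, each $g_n$ has an asymptotic expansion in terms $P(y)e^{wy}$, with $P$ a polynomial, which can be differentiated termwise. We follow the terms with $w\ge-1$ through (2).

- Composition with $\psi$ translates a term by $\log2$, and adds terms whose exponents are lowered by $2,4,\dots$.
- Composition with $-\psi$ does the same to the reflection of the expansion at $-\infty$.
- Convolution with $k$ acts exactly on terms with $w>-1$. It raises the degree of the coefficient of $e^{-y}$ by one. Its other effects are a constant multiple of $e^{-y}$ and terms of lower order.

We claim that the coefficient of $e^{-y}$ in $g_n$ has degree exactly $n-1$. This holds for $n=1$. Let $j$ be the depth of $x$. At $-\infty$, $g_n$ is a constant plus $O(e^{2y})$ unless $n=j+1$. So only that time can disturb the induction.

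If $1\le j<\infty$, Lemma 13 shows that $g_{j+1}$ has additional terms $P(y)e^{(j\beta-1+l)y}$ at $-\infty$, with $l=0,1,\dots$. Here $\deg P\le1$, and $\deg P=0$ if $j=1$, because $k$ has no logarithmic singularity. Thus $\deg P<j$, and after reflection these terms cannot cancel the coefficient of degree $j$.

If $j=0$, then $g_1=ce^{-y}$ and $g_2=c\,k*(1+e^{2y})^{1/2}$, so the claim holds for $n=2$. At later times, the term $e^y$ adds only constants to a coefficient of positive degree.

This proves the claim, and hence that $G_n\ne0$. For large $n$, the only terms of $G_n$ with $w>-1$ have $w\in\{1-j\beta,-j\beta\}$. They have degree at most one and evolve by $T_0$, so they are removed by the factors $(T-\lambda(w))^2$.

Apply these factors and a high power of $T$ to $p(T)G_N$. We get a function $f$ that lies in every $X_w$ and satisfies
$$f(y)\sim cy^de^{-y}\quad(y\to+\infty),\qquad c\neq0,\quad d\ge3 .$$
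By (5), it suffices to prove that $f$ is branched.

**Step 2: continuation to $w=-1$.** Put
$$D'=\chi T-T_0\chi=\chi T(1-\chi)+\chi D\chi-(1-\chi)T_0\chi .$$
Its images are supported in $[-\log2,\infty)$ and satisfy the bounds of Lemma 3. For $w\in\mathbb D$, let
$$J_w=\chi f+D'\mathcal R(w)f=(\lambda(w)-T_0)\chi\mathcal R(w)f .$$
For real $w>w_*$ we have $\mathcal R(w)f\in X_{w_*}$, and hence $\hat J_w(w)=0$. By Lemma 3, $\hat J_w(w)$ is meromorphic on $\mathbb D$. So it vanishes identically.

For $z\in(-1,w_*)$, define
$$\mathcal N(z)=\widehat{\chi f}(z)+\big(D'R(\lambda(z))f\big)^{\wedge}(z).$$
Near each point of this interval, we take $R$ on $X_v$ with $v$ slightly larger than that point, so that $|\lambda(z)|>\lambda(v)$. By Lemmas 3 and 4, $\mathcal N$ is meromorphic along the interval.

Suppose that $f$ is not branched. Then $\mathcal N(z)=\hat J_{z^\dagger}(z)=\hat J_z(z)=0$ for $z$ near $w_*$, and so $\mathcal N\equiv0$.

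Now let $z\downarrow-1$. Then $\lambda(z)\to\infty$, so $R(\lambda(z))f$ stays bounded in a fixed $X_v$ with $v<\gamma-1$. By Lemma 3, the second term of $\mathcal N$ is $O((1+z)^{-3})$. The first is asymptotic to $c\,d!\,(1+z)^{-d-1}$. This is a contradiction. ∎

## 5. Comparison of the two distances

### 5.1. Proof of Theorem 1

The inequality $W_n\le\tau_n$ holds because the state space has diameter 1. Also $W_n\le4W_{n-1}$, since the random maps are 4-Lipschitz. It remains to bound $\tau_n/W_n$.

Suppose that $\tau_n(x)/W_n(x)\to\infty$ along a sequence of pairs $(n,x)$. The function $W_n$ is continuous in $x$, and $\tau_n$ is lower semicontinuous. So we may assume that every $x$ has infinite depth. By symmetry, we may assume that $x\to\bar x\in[0,1/2]$.

If $n$ stayed constant, we would have $P^n(\bar x,\cdot)=\pi$. This is false for $\bar x=0$, and Lemma 15 excludes it otherwise. So $n\to\infty$.

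**Reduction.** It suffices to find a fixed polynomial $p$, with $p(0)\ne0$, such that Lemma 11 applies to $p(T)G_n$ in $X_{\bar w}$ for all $\bar w$ in an interval below $2a$.

Indeed, we then have $\|q(T)p(T)G_n\|_{\bar w}=o(\|G_n\|_{\bar w})$. The zeros of $qp$ converge to finitely many non-zero points, which avoid $\Gamma_{\bar w}$ for all but countably many $\bar w$. By Lemma 5, $G_n/\|G_n\|_{\bar w}$ converges to a non-zero limit along a subsequence. So $(g_n-1)/\|G_n\|_{\bar w}$ converges to a non-zero limit in $L^1(\pi)$. By Kantorovich–Rubinstein duality,
$$\tau_n\asymp W_n\asymp\|G_n\|_{\bar w},\tag{12}$$
which contradicts our assumption.

Below we apply Section 3 to $G_n=T^{n-N}G_N$; the shift in $n$ is harmless. Whenever a position $L$ is given, define $b\in[w_*,\infty]$ by $\Lambda'(b)=\lim L/n$, with $b=\infty$ if the limit is at least $\log2$.

**Case 1: $\bar x>0$ has depth $j$ with $1-j\beta<w_*$.** By Lemma 13 or Proposition 14, some $G_N$ is bounded in a space $X_v$ with $v<w_*$. It converges as distributions to the function belonging to $\bar x$. By Lemma 15 it is a near source, and the reduction applies.

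**Case 2: $\bar x>0$ and $w_0=1-j\beta\ge w_*$.** Use Proposition 14. Put $\tilde F=(T_0-\lambda(w_1))F_N$, which is non-zero and lies in $Y_w$ for $-1<w\le w_1+1$. Then
$$G_N=cU+\varrho,\qquad(T-\lambda(w_1))G_N=c\tilde U+\tilde\varrho,$$
where $U=e^{w_0L}\chi F_N(\cdot-L)$ and $\tilde U=e^{w_0L}\chi\tilde F(\cdot-L)$. Both remainders satisfy the bound in (8). There are three possibilities for the main terms.

(i) If $b\le w_1$, then $e^{-w_0L}\tilde U$ is a far source.

(ii) Suppose that $b>w_1>w_*$. By Lemma 4, $\Psi=\chi e_{w_1}+R(\lambda(w_1))De_{w_1}$ is a non-zero eigenfunction of $T$, and
$$T^n\chi e_{w_1}=\lambda(w_1)^n\big(\Psi+O(e^{-cn})\big).\tag{13}$$
For small $\delta>0$, we have
$$\|e^{(w_1-w_0)L}U-A\chi e_{w_1}\|_{w_1+\delta}=O(e^{-\delta L}),\qquad e^{-\delta L}\lambda(w_1+\delta)^n\le e^{-cn}\lambda(w_1)^n .$$
Hence $T^nU$ is concentrated at $\lambda(w_1)$, with width $1/n$ and size $e^{(w_0-w_1)L}\lambda(w_1)^n$. The same holds for $p_{w_*}(T)T^nU$, since $p_{w_*}(\lambda(w_1))\ne0$ by Lemma 8.

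(iii) If $b>w_1=w_*$, then $w_0=w_*$ and $\|\tilde U\|_{w_*+\delta}=O(e^{-\delta L})$. So $T^n\tilde U=O(e^{-cn}\lambda_*^n)$ in $X_{w_*+\delta}$.

We now add the remainders. Suppose first that $w_0=w_*$ or $w_1=w_0+1$. We can then take $w_2<w_*$. Since $\tilde U\to0$ locally, $\tilde\varrho$ is a near source by Lemma 15. If $w_1=w_0+1$, then also $U\to0$ locally, and $\varrho$ is a near source. Thus:

- in (i), we have a combination of a near source and a far source;
- in (ii), we have two sequences concentrated at the distinct points $\lambda(w_1)$ and $\lambda_*$;
- in (iii), we have a near source and a negligible error.

The reduction applies each time.

Suppose instead that $w_1=w_0>w_*$, and take $w_2<w_0$. If $b<w_0$, then (8) shows that $e^{-w_0L}G_N/c$ is itself a far source. If $b\ge w_0$, Lemma 4 shows that $T^n\varrho$ and $T^n\tilde\varrho$ are $O(e^{-cn}\lambda(w_0)^n)$. This is negligible, because the size of the main term is at least $\lambda(w_0)^ne^{-o(n)}$. That bound comes from (i) and Proposition 10(a) when $b=w_0$, and from (ii) when $b>w_0$. Again the reduction applies.

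**Case 3: $\bar x=0$.** Put $L=y_0\to\infty$. By Lemma 12, $\varpi(L)G_m$ is a far source for every exponent. So the reduction applies if $b<2a$.

If $b\ge2a$, we argue directly. Define $\tilde b\to2a$ by $\Lambda'(\tilde b)=\min\{L/n,\Lambda'(2a)\}$, and put
$$E=\lambda(\tilde b)^ne^{-\tilde bL}/\varpi(L)=e^{o(n)},\qquad u_l=T_0^l\delta_L/\varpi(L)\ge0 .$$
Then $u_l=E\lambda(\tilde b)^{l-n}e_{\tilde b}\,\eta_l$. Here $\eta_l$ is the density at time $l$ of a random walk started at $L$. Its step density is $k(y+\log2)e^{-\tilde by}/(2\lambda(\tilde b))$, which has mean $-\Lambda'(\tilde b)$. Fourier inversion gives $|\eta_l|+|\eta_l'|\le Cl^{-1/2}$ for $l\ge m$.

Fix a positive $w\in(2a-\gamma,2a)$. By Lemma 4, $T$ has spectral radius less than 1 on $X_w$. We have
$$G_n-\chi u_n'=T^{n-m}(G_m-u_m')+\sum_{l=m}^{n-1}T^{n-1-l}Du_l' .$$
The first term is $O(e^{-L})$ by Lemma 12, and $L\ge cn$. Since $\lambda(\tilde b)\to1$, Lemma 3 bounds the sum by $O(E/\sqrt n)$ in $X_w$. Also $u_n(0)=O(E/\sqrt n)$. Integrating, we obtain in $L^1(\pi)$
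$$g_n-1=\chi u_n-M+O(E/\sqrt n),$$
where
$$M=\int_0^\infty u_n\,d\pi\ge cE\int_0^\infty e^{-(2a-\tilde b)y}\eta_n(y)\,dy .$$

We claim that $M\sqrt n/E\to\infty$. If $\tilde b=2a$, then $\eta_n$ has non-negative mean, and the central limit theorem gives $M\ge cE$. Otherwise $\eta_n$ has mean zero, and Fourier inversion shows that $\sqrt n\,\eta_n(y)$ tends to a positive constant for each $y$. The claim then follows from Fatou's lemma.

Hence $\tau_n\le(1+o(1))M$. The original coordinate is at most $e^{-2y}$, so its integral against $\chi u_n\pi$ is $O(E/\sqrt n)$. Comparing the means of $P^n(x,\cdot)$ and $\pi$ gives $W_n\ge(\frac12-o(1))M$. So $\tau_n/W_n$ is bounded in this case too, which completes the proof. ∎

### 5.2. Proof of Theorem 2

By Theorem 1, it suffices to treat $\tau_n$.

(a) By Lemma 13 and Proposition 14, some $G_N$ lies in $X_w$ for every $w>w_*$. Lemma 4, with $w\downarrow w_*$, gives $\limsup\tau_n^{1/n}\le\lambda(w_*\wedge2)=\rho_a$.

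The function $(T-\lambda_*)G_N$ lies in some $X_v$ with $v<w_*$. If $1-j\beta=w_*$, this uses $(T-\lambda_*)\chi e_{w_*}=De_{w_*}$. By Lemma 15, it forms a constant near source. Hence every sequence of times has a subsequence along which (12) holds, with $\bar w$ as close to $w_*$ as we wish. Proposition 10(b) now gives $\liminf\tau_n^{1/n}\ge\lambda_*$. This settles the case $w_*\le2$.

Let $w_*>2$, and choose $\bar w$ with $\lambda(\bar w)<1/a$. By (3), $Te_2=e_2/a$. Let $\Pi$ be the Riesz projection of $T$ on $X_{\bar w}$ at $1/a$.

Here $\beta>2$. So for a fixed large $N$, Lemma 13 and Proposition 14 show that $G_{N-1}$ is bounded in $X_1$, locally uniformly in $x$. By the compactness of $T:X_1\to X_{\bar w}$, the map $x\mapsto\Pi G_N$ is continuous.

If this map vanished identically, integration over $x$ would give $\Pi T^Ng'=0$ for every smooth compactly supported $g$. This is impossible, because $e_2$ is a limit of such $g'$ in $X_{\bar w}$. On the non-empty open set where $\Pi G_N\ne0$, we have $\|G_n\|_{\bar w}\ge ca^{-n}$. Then (12) gives the rate $1/a$.

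(b) Here $w_*<w_0\le1$. By Proposition 14, $G_N=cA_0\chi e_{w_0}+\varrho$, with $\varrho\in X_v$ for some $v<w_0$.

If $A_0\ne0$, which is the case when $j\beta<1$, then (13) and Lemma 4 show that $\lambda(w_0)^{-n}G_n$ converges to a non-zero limit in $X_{w_0}$. The rate is then $\lambda(w_0)$.

If $A_0=0$, then $w_0\le0$, so $G_N$ lies in every $X_w$. The argument of (a) gives the rate $\rho_a$. ∎
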